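\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Claim}{Claim}[Thm]
\newtheorem{Question}{Question}
\newtheorem{Problem}{Problem}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\calF}{\mathcal{F}}

\title{On the homogeneity spectra of infinite permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We establish three results on permutation groups acting transitively on
the subsets of a given infinite size.

(a) {\it In ZFC, whenever $\nu<\kappa<\lambda$ are infinite cardinals
with $\cf(\kappa)<\cf(\nu)$, some permutation group on $\lambda$ is
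$\kappa$-homogeneous and not $\nu$-homogeneous. In particular,
$\aleph_\omega$-homogeneity does not imply $\aleph_1$-homogeneity.}

(b) {\it For groups containing all piecewise increasing permutations,
$\kappa$-homogeneity implies $\nu$-homogeneity exactly when
$\nu\leq\kappa$ and $\cf(\nu)\leq\cf(\kappa)$. There is no further
restriction on the set of infinite cardinals at which such a group is
homogeneous.}

(c) {\it If $\kappa$ is uncountable and $\Box_\kappa$ holds, then some
$\kappa$-homogeneous group on $\kappa^+$ is $\nu$-homogeneous for no
infinite $\nu<\kappa$.}

\medskip
Result (a) settles a question of P.\,M.~Neumann from 1988, to which
Nyikos, Shelah and Thomas, and Hajnal gave negative answers under
additional set-theoretic hypotheses.
\end{abstract}

\section{Introduction}

Let $\lambda$ be an uncountable cardinal and let $\kappa<\lambda$ be a
cardinal. A group $G\leq\Sym(\lambda)$ is {\it $\kappa$-homogeneous} if:
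\begin{quote}
For all $X,Y\in[\lambda]^\kappa$ there is $g\in G$ with $g[X]=Y$.
\end{quote}
We write $\Sp(G)$ for the set of all infinite $\kappa<\lambda$ for which
$G$ is $\kappa$-homogeneous, and call it the {\it homogeneity spectrum}
of $G$.

For finite $k$, homogeneity passes downwards: a $k$-homogeneous group of
degree at least $2k$ is $(k-1)$-homogeneous. This is due to Brown
\cite{brown} for infinite degree and to Livingstone and Wagner \cite{LW}
for finite degree. Neumann \cite{neumann} studied infinite $\kappa$,
showed that $\kappa$-homogeneity implies $k$-homogeneity for every finite
$k$, and raised the question of the cardinals in between:

\begin{Question}[\cite{neumann}]\label{q}
Let $\omega\leq\nu<\kappa<\lambda$. Must a $\kappa$-homogeneous group on
$\lambda$ be $\nu$-homogeneous?
\end{Question}

Shelah and Thomas \cite{ST} and, independently, Nyikos obtained
counterexamples of degree $\lambda<2^{\aleph_0}$ from Martin's Axiom with
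a large continuum. Hajnal \cite{hajnal} used $\Box_{\omega_1}$ to
construct an $\aleph_1$-homogeneous group on $\omega_2$ which is not
$\aleph_0$-homogeneous, so a negative answer is also consistent with GCH.
A companion problem from \cite{neumann}, which compares
$\kappa$-homogeneity with $\kappa$-transitivity, was later studied by
Shelah and Soukup \cite{SS}. To our knowledge, these papers leave open
whether a positive answer to Question~\ref{q} is consistent.

We show that it is not: see Corollary~\ref{zfc}. The example is
elementary. Take the permutations of $\aleph_{\omega+1}$ which are unions
of countably many increasing functions. They form a group with spectrum
$\{\aleph_0,\aleph_\omega\}$. Here and below, an {\it increasing
function} is a strictly increasing map from a set of ordinals to the
ordinals.

To describe how far such examples reach, let $M_\lambda$ be the group of
{\it piecewise increasing} permutations of $\lambda$, that is, those
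which are unions of finitely many increasing functions. For
$\lambda=\omega$ this group goes back to Stoller \cite{stoller}, and
piecewise increasing maps are also used in \cite{hajnal} and
\cite[Section 2]{SS}. Call a set $\Sigma$ of infinite cardinals {\it
admissible} if
\[
\kappa\in\Sigma,\quad \omega\leq\nu<\kappa,\quad \cf(\nu)\leq\cf(\kappa)
\quad\Longrightarrow\quad \nu\in\Sigma .
\]
We prove in ZFC that the spectra of the groups between $M_\lambda$ and
$\Sym(\lambda)$ are precisely the admissible sets of cardinals below
$\lambda$ (Corollary~\ref{classification}). So for these groups
Question~\ref{q} is decided for every triple $\nu<\kappa<\lambda$.

The assumption $M_\lambda\leq G$ cannot be omitted from this
classification. Theorem~\ref{square} extends Hajnal's example to every
uncountable $\kappa$: under $\Box_\kappa$ there is a group on $\kappa^+$
with spectrum $\{\kappa\}$.

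All our ZFC counterexamples have $\nu$ uncountable, and we do not settle
the following.

\begin{Problem}
Does ZFC prove that, for some singular $\kappa$, there is a
$\kappa$-homogeneous group which is not $\aleph_0$-homogeneous?
\end{Problem}

By Theorem~\ref{descent}, such a group cannot contain $M_\lambda$. By
Theorem~\ref{square}, in a model without such groups $\Box_\kappa$ fails
for every singular $\kappa$.

Two standard facts will be needed more than once. The first belongs to
the pigeonhole theory of ordinals of Milner and Rado \cite{MR}, and the
second is a form of the Cantor--Bernstein theorem. Throughout,
$\kappa,\lambda,\nu,\theta$ denote infinite cardinals, while $\nu^n$ and
$\kappa\cdot\xi$ refer to {\it ordinal} arithmetic.

\begin{Lemma}\label{pigeon}
Let $1\leq n<\omega$. If a well-ordered set of type $\nu^n$ is the union
of fewer than $\cf(\nu)$ sets, then one of them has type $\nu^n$.
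\end{Lemma}

\begin{proof}
For $n=1$, one of the sets has cardinality $\nu$, and hence type $\nu$. A
set of type $\nu^{n+1}$ consists of $\nu$ consecutive intervals of type
$\nu^n$. By induction, each interval meets one of the given sets in type
$\nu^n$. By the case $n=1$, the same set does so for $\nu$ of the
intervals. Its type is then $\nu^n\cdot\nu=\nu^{n+1}$.
\end{proof}

Call a family $\calF$ of injective partial functions from $\lambda$ to
$\lambda$ {\it full} if it contains the identity on $\lambda$, is closed
under inverses and restrictions, and contains every injective function
which is the union of finitely many of its members.

\begin{Lemma}\label{CB}
Let $\kappa<\lambda$ and let $\calF$ be full. Assume that, for all
$X,Y\in[\lambda]^\kappa$, some member of $\calF$ maps $X$ into $Y$. Then
for all $X,Y\in[\lambda]^\kappa$ there is $g\in\calF\cap\Sym(\lambda)$
which moves at most $\kappa$ points and satisfies $g[X]=Y$.
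\end{Lemma}

\begin{proof}
Take $f:X\to Y$ and $f':Y\to X$ in $\calF$. The usual proof of the
Cantor--Bernstein theorem gives $X_0\subseteq X$ for which
\[
g_0=(f\restr X_0)\cup\bigl((f')^{-1}\restr(X\setminus X_0)\bigr)
\]
is a bijection from $X$ onto $Y$. By fullness, $g_0\in\calF$. Choose
$Z\in[\lambda]^\kappa$ with $X\cup Y\subseteq Z$ and
$|Z\setminus(X\cup Y)|=\kappa$. The same argument gives a bijection
$g_1\in\calF$ from $Z\setminus X$ onto $Z\setminus Y$. Let $g$ be the
union of $g_0$, $g_1$ and the identity on $\lambda\setminus Z$.
\end{proof}

\section{$H_\nu$ and $G_\Sigma$}

Fix an uncountable $\lambda$. For $\nu<\lambda$, let $H_\nu$ consist of
those $g\in\Sym(\lambda)$ for which:
\begin{quote}
There is $E\subseteq\lambda$ with $|E|<\nu$ such that
$g\restr(\lambda\setminus E)$ is the union of fewer than $\cf(\nu)$
increasing functions.
\end{quote}
Inverses and compositions of increasing functions are increasing, and the
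product of two cardinals below $\cf(\nu)$ is below $\cf(\nu)$. So if $E$
and $E'$ witness $g,g'\in H_\nu$, then $g[E]$ witnesses $g^{-1}\in H_\nu$
and $E\cup g^{-1}[E']$ witnesses $g'\circ g\in H_\nu$. Thus $H_\nu$ is a
group, and clearly $M_\lambda\leq H_\nu$. For a set $\Sigma$ of infinite
cardinals below $\lambda$, put
\[
G_\Sigma=\{g\in\Sym(\lambda): g\in H_\nu
\text{ for every infinite }\nu<\lambda\text{ with }\nu\notin\Sigma\}.
\]

\begin{Prop}\label{orbits}
For $\nu<\lambda$, the group $H_\nu$ has infinitely many orbits on
$[\lambda]^\nu$.
\end{Prop}

\begin{proof}
The ordinals $\nu^n$, $1\leq n<\omega$, are members of $[\lambda]^\nu$.
Suppose that $g\in H_\nu$ maps $\nu^n$ onto $\nu^m$, where $1\leq m<n$,
and let $E$ witness $g\in H_\nu$. Then $\nu^n$ is the union of
$E\cap\nu^n$ and of fewer than $\cf(\nu)$ sets on each of which $g$ is
increasing. By Lemma~\ref{pigeon}, one of all these sets has type
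$\nu^n$. It is not $E\cap\nu^n$, because $|E|<\nu$. Its image under $g$
is therefore a subset of $\nu^m$ of type $\nu^n$, which is impossible.
\end{proof}

\begin{Prop}\label{move}
Let $\kappa<\lambda$ and $X,Y\in[\lambda]^\kappa$. There is
$g\in\Sym(\lambda)$ with $g[X]=Y$ which moves at most $\kappa$ points and
is the union of at most $\cf(\kappa)$ increasing functions.
\end{Prop}

\begin{proof}
Let $\calF$ be the family of injective partial functions from $\lambda$
to $\lambda$ which are unions of at most $\cf(\kappa)$ increasing
functions. This family is full. By Lemma~\ref{CB} it is enough to map an
arbitrary $X\in[\lambda]^\kappa$ into an arbitrary
$Y\in[\lambda]^\kappa$ by a member of $\calF$.

Partition $X$ into sets $X_i$, $i<\cf(\kappa)$, of cardinality less than
$\kappa$, and partition $Y$ into sets $Y_i$, $i<\cf(\kappa)$, of
cardinality $\kappa$. Since $\otp(X_i)<\kappa\leq\otp(Y_i)$, there is an
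increasing $f_i:X_i\to Y_i$. The union of the $f_i$ is an injection from
$X$ into $Y$ and belongs to $\calF$.
\end{proof}

\begin{Thm}\label{realize}
If $\Sigma$ is an admissible set of infinite cardinals below $\lambda$,
then $M_\lambda\leq G_\Sigma$ and $\Sp(G_\Sigma)=\Sigma$. Moreover,
$G_\Sigma$ has infinitely many orbits on $[\lambda]^\nu$ for every
infinite $\nu<\lambda$ outside $\Sigma$.
\end{Thm}

\begin{proof}
Each $H_\nu$ contains $M_\lambda$, and hence so does $G_\Sigma$. If
$\nu\notin\Sigma$, then $G_\Sigma\leq H_\nu$ and Proposition~\ref{orbits}
applies.

Now let $\kappa\in\Sigma$ and $X,Y\in[\lambda]^\kappa$, and take $g$ from
Proposition~\ref{move}. We check that $g\in H_\nu$ for each infinite
$\nu<\lambda$ outside $\Sigma$. If $\nu>\kappa$, let $E$ be the set of
points moved by $g$. If $\nu<\kappa$, then $\cf(\kappa)<\cf(\nu)$ by
admissibility, so $E=\emptyset$ is a witness. Hence $g\in G_\Sigma$, and
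$G_\Sigma$ is $\kappa$-homogeneous.
\end{proof}

\begin{Cor}\label{zfc}
Let $\nu<\kappa<\lambda$ and $\cf(\kappa)<\cf(\nu)$. Then there is a
$\kappa$-homogeneous group on $\lambda$ with infinitely many orbits on
$[\lambda]^\nu$. In particular, for every singular $\kappa$ and every
$\lambda>\kappa$, Question~\ref{q} has a negative answer at
$\nu=\cf(\kappa)^+$.
\end{Cor}

\begin{proof}
The set $\Sigma$ of all infinite $\theta<\lambda$ with
$\cf(\theta)\leq\cf(\kappa)$ is admissible. It contains $\kappa$ and
omits $\nu$. Apply Theorem~\ref{realize}.
\end{proof}

The group mentioned in the introduction is handled by the same two
propositions. The permutations of $\lambda$ which are countable unions of
increasing functions form a subgroup of $H_\nu$ whenever
$\cf(\nu)>\omega$. By Proposition~\ref{move}, this group is
$\kappa$-homogeneous whenever $\kappa<\lambda$ and $\cf(\kappa)=\omega$.
Its spectrum is thus the set of cardinals of cofinality $\omega$ below
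$\lambda$.

\section{Groups containing $M_\lambda$}

We next prove that admissibility is necessary in Theorem~\ref{realize}.

\begin{Prop}\label{sametype}
If $X,Y\subseteq\lambda$ have the same order type and $|X|<\lambda$, then
$X$ and $Y$ lie in the same orbit of $M_\lambda$.
\end{Prop}

\begin{proof}
The set $\lambda\setminus(X\cup Y)$ has type $\lambda$, so it has a
subset $Z$ of the same type as $X$. The permutation which exchanges $X$
and $Z$ by their order isomorphism and fixes all other points is the
union of three increasing functions. The same holds for $Z$ and $Y$.
\end{proof}

\begin{Thm}\label{descent}
Let $M_\lambda\leq G\leq\Sym(\lambda)$, and let $\nu<\kappa<\lambda$ with
$\cf(\nu)\leq\cf(\kappa)$. If $G$ is $\kappa$-homogeneous, then it is
$\nu$-homogeneous.
\end{Thm}

\begin{proof}
Fix an ordinal $\alpha$ of cardinality $\nu$. By
Proposition~\ref{sametype}, it suffices to find an element of $G$ which
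maps some set of type $\alpha$ onto some set of type $\nu$.

Since $\nu^+\leq\kappa$, the ordinal $\kappa\cdot\nu^+$ has cardinality
$\kappa$, and so it belongs to $[\lambda]^\kappa$. Choose $g\in G$
mapping it onto $\kappa$. For $\xi<\nu^+$ put
\[
B_\xi=\{\eta:\kappa\cdot\xi\leq\eta<\kappa\cdot(\xi+1)\},
\qquad A_\xi=g[B_\xi].
\]
The $A_\xi$ are pairwise disjoint subsets of $\kappa$. Each has
cardinality $\kappa$ and is therefore unbounded in $\kappa$.

\begin{Claim}
There are an ordinal $\delta\leq\kappa$ with $\cf(\delta)=\cf(\nu)$ and a
set $I\subseteq\nu^+$ of type $\alpha$ such that $A_\xi\cap\delta$ is
unbounded in $\delta$ for every $\xi\in I$.
\end{Claim}

\begin{proof}[Proof of the claim]
If $\cf(\nu)=\cf(\kappa)$, take $\delta=\kappa$ and $I=\alpha$. So assume
that $\cf(\nu)<\cf(\kappa)$. Then $\cf(\kappa)$ is uncountable. Hence the
intersection of fewer than $\cf(\kappa)$ club subsets of $\kappa$ is
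club, and the set $D_\xi$ of limit points of $A_\xi$ below $\kappa$ is
club. Also, every club in $\kappa$ has type greater than $\cf(\nu)$, so
it has an element of cofinality $\cf(\nu)$.

{\bf Case I.} $\nu<\cf(\kappa)$. Then $\bigcap_{\xi<\alpha}D_\xi$ is
club. Let $\delta$ be an element of it of cofinality $\cf(\nu)$, and let
$I=\alpha$.

{\bf Case II.} $\cf(\kappa)\leq\nu$. Fix a club $D\subseteq\kappa$ of
cardinality $\cf(\kappa)$. For each $\xi<\nu^+$ choose
$\gamma_\xi\in D\cap D_\xi$ of cofinality $\cf(\nu)$. Since $|D|\leq\nu$,
there is $\delta$ such that $\{\xi<\nu^+:\gamma_\xi=\delta\}$ has
cardinality $\nu^+$. Let $I$ be its initial segment of type $\alpha$.
\end{proof}

Let $\langle\delta_i:i<\cf(\nu)\rangle$ be increasing and cofinal in
$\delta$. Write $I$ as the union of a $\subseteq$-increasing sequence
$\langle I_i:i<\cf(\nu)\rangle$ of sets of cardinality less than $\nu$,
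and let $i(\xi)$ be the least $i$ with $\xi\in I_i$. For $\xi\in I$, use
the claim to choose
\[
a_\xi\in A_\xi\quad\text{with}\quad\delta_{i(\xi)}\leq a_\xi<\delta .
\]
The set $Y=\{a_\xi:\xi\in I\}$ has cardinality $\nu$, since the $A_\xi$
are disjoint. If $a_\xi<\delta_i$, then $i(\xi)<i$, and so $\xi\in I_i$.
Thus $|Y\cap\delta_i|<\nu$ for every $i$. It follows that every proper
initial segment of $Y$ has cardinality less than $\nu$, that is,
$\otp(Y)=\nu$.

On the other hand, $X=g^{-1}[Y]$ consists of exactly one point from each
interval $B_\xi$ with $\xi\in I$. So $\otp(X)=\otp(I)=\alpha$, and $g$
maps $X$ onto $Y$.
\end{proof}

\begin{Cor}\label{classification}
Let $\lambda$ be uncountable. For a set $\Sigma$ of infinite cardinals
below $\lambda$, these conditions are equivalent:
\begin{itemize}
\item[{\rm(1)}] $\Sigma=\Sp(G)$ for some $G$ with
$M_\lambda\leq G\leq\Sym(\lambda)$;
\item[{\rm(2)}] $\Sigma$ is admissible.
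\end{itemize}
Consequently, for $\nu,\kappa<\lambda$, every $\kappa$-homogeneous group
containing $M_\lambda$ is $\nu$-homogeneous if and only if
$\nu\leq\kappa$ and $\cf(\nu)\leq\cf(\kappa)$.
\end{Cor}

\begin{proof}
Theorem~\ref{descent} gives (1)$\Rightarrow$(2), and
Theorem~\ref{realize} gives (2)$\Rightarrow$(1). For the last statement,
note that the least admissible set containing $\kappa$ consists of the
infinite $\nu\leq\kappa$ with $\cf(\nu)\leq\cf(\kappa)$.
\end{proof}

In particular, among groups containing $M_\lambda$, homogeneity passes
from $\kappa$ to all smaller infinite cardinals exactly when $\kappa$ is
regular. The first counterexample in this class therefore has
$\kappa=\aleph_\omega$.

\section{Homogeneity under square principles}

In this section the ordering of the ordinals is replaced by a system of
well-orderings, any two of which agree up to a finite partition. This
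device is Hajnal's \cite{hajnal}; see \cite[Section 2]{SS} for a version
on countable sets. Our orderings are defined by following the minimal
walks of Todor\v cevi\'c \cite{todorcevic}.

Recall that $\Box_\kappa$ asserts the existence of sets $C_\beta$, for
limit ordinals $0<\beta<\kappa^+$, such that $C_\beta$ is club in
$\beta$, $\otp(C_\beta)\leq\kappa$, and $C_\delta=C_\beta\cap\delta$
whenever $\delta<\beta$ is a limit point of $C_\beta$.

\begin{Prop}\label{orders}
Assume $\Box_\kappa$. Then each $\beta<\kappa^+$ carries a well-ordering
$<_\beta$ of type at most $\kappa$ in such a way that:
\begin{itemize}
\item[$(*)$] For all $\alpha,\beta<\kappa^+$, the set $\alpha\cap\beta$
is the union of finitely many sets on each of which $<_\alpha$ and
$<_\beta$ agree.
\end{itemize}
\end{Prop}

\begin{proof}
Let $\pi:\kappa\times\kappa\to\kappa$ be G\"odel's pairing function. It
is injective and is increasing in its second variable. We define
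injections $e_\beta:\beta\to\kappa$ by recursion, starting with
$e_0=\emptyset$. If $\beta=\gamma+1$, let
$e_\beta(\xi)=\pi(0,e_\gamma(\xi))$ for $\xi<\gamma$, and let
$e_\beta(\gamma)=\pi(1,0)$. If $\beta$ is a limit and $\xi<\beta$, let
\[
e_\beta(\xi)=\pi\bigl(\otp(C_\beta\cap\gamma),\,e_\gamma(\xi)\bigr),
\quad\text{where }\gamma=\gamma_\beta(\xi)=\min(C_\beta\setminus(\xi+1)).
\]
The first argument of $\pi$ is below $\kappa$ and determines $\gamma$, so
$e_\beta$ is well defined and injective. If $\delta<\beta$ is a limit
point of $C_\beta$, then $C_\delta=C_\beta\cap\delta$ gives
$e_\delta=e_\beta\restr\delta$. Let $\xi<_\beta\eta$ mean that
$e_\beta(\xi)<e_\beta(\eta)$.

We prove $(*)$ by induction on $\max(\alpha,\beta)$, and may assume that
$\alpha<\beta$. If $\beta=\gamma+1$, then $<_\beta$ agrees with
$<_\gamma$ on $\gamma\supseteq\alpha$, and we apply the induction
hypothesis to $\alpha$ and $\gamma$.

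Suppose that $\beta$ is a limit. Let $\delta$ be the largest limit point
of $C_\beta$ with $\delta\leq\alpha$, or $0$ if there is none. On
$\delta$, the ordering $<_\beta$ agrees with $<_\delta$, and the
induction hypothesis for $\delta$ and $\alpha$ gives the required
partition of $\delta$. By the choice of $\delta$, the set
$C_\beta\cap(\delta,\alpha]$ is finite. So $\gamma_\beta$ takes only
finitely many values on $\alpha\setminus\delta$. For each such value
$\gamma$, the orderings $<_\beta$ and $<_\gamma$ agree on
\[
\{\xi\in\alpha\setminus\delta:\gamma_\beta(\xi)=\gamma\}
\subseteq\alpha\cap\gamma .
\]
Since $\alpha,\gamma<\beta$, the induction hypothesis splits this set
into finitely many pieces on which $<_\gamma$ agrees with $<_\alpha$.
\end{proof}

\begin{Thm}\label{square}
If $\kappa$ is uncountable and $\Box_\kappa$ holds, then there is
$G\leq\Sym(\kappa^+)$ with $\Sp(G)=\{\kappa\}$.
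\end{Thm}

\begin{proof}
Take the orderings of Proposition~\ref{orders}. Call a function
$f\subseteq\beta\times\beta$ {\it $\beta$-good} if it is the union of
finitely many functions which are strictly increasing with respect to
$<_\beta$. By $(*)$, applied to both the domain and the range, a function
contained in $(\alpha\cap\beta)\times(\alpha\cap\beta)$ is $\alpha$-good
if and only if it is $\beta$-good.

Let $\calF$ be the family of injective partial functions $f$ from
$\kappa^+$ to $\kappa^+$ such that $f\cap(\beta\times\beta)$ is
$\beta$-good for every $\beta<\kappa^+$. This family is full. By the
previous paragraph it contains every injection which is $\beta$-good for
some $\beta$.

It is also closed under composition. Indeed, given $f,f'\in\calF$ and
$\beta<\kappa^+$, choose $\gamma<\kappa^+$ with
$\beta\cup f[\beta]\subseteq\gamma$. Then
$(f'\circ f)\cap(\beta\times\beta)$ is contained in the composition of
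the $\gamma$-good functions $f\cap(\gamma\times\gamma)$ and
$f'\cap(\gamma\times\gamma)$. So it is $\gamma$-good, and hence
$\beta$-good. Thus $G=\calF\cap\Sym(\kappa^+)$ is a group.

Any two sets $X,Y\in[\kappa^+]^\kappa$ are contained in some
$\beta<\kappa^+$, and both have type $\kappa$ in $<_\beta$. The
$<_\beta$-increasing bijection between them belongs to $\calF$. By
Lemma~\ref{CB}, $G$ is $\kappa$-homogeneous.

Finally, let $\omega\leq\nu<\kappa$. The ordering $<_\kappa$ has type
$\kappa$, so there are $X,Y\subseteq\kappa$ whose types in $<_\kappa$ are
$\nu^2$ and $\nu$ respectively. If $g\in G$ mapped $X$ onto $Y$, then
$g\restr X$ would be $\kappa$-good. By Lemma~\ref{pigeon}, $Y$ would have
a subset of type $\nu^2$ in $<_\kappa$, which is impossible. So $G$ is
not $\nu$-homogeneous.
\end{proof}

Jensen \cite{jensen} proved that in $L$ the principle $\Box_\kappa$ holds
for every infinite $\kappa$. Together with Theorem~\ref{square} this
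gives:

\begin{Cor}
If $V=L$, then for all infinite $\nu<\kappa$ there is a group on
$\kappa^+$ which is $\kappa$-homogeneous and not $\nu$-homogeneous.\qed
\end{Cor}

\end{document}
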